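\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\title{The quadratic Riemann-Roch formula via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\renewcommand{\AA}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HP}{\mathrm H\mathbb P}
\newcommand{\rH}{\mathrm H}
\newcommand{\bW}{\mathbf W}
\newcommand{\CHt}{\widetilde{\mathrm{CH}}{}}
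\newcommand{\thom}{\mathfrak t}
\newcommand{\tdeg}{\widetilde{\mathrm{deg}}}
\newcommand{\ttd}{\widetilde{\mathrm{td}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\KSp}{KSp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\bo}{bo}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsubsection*{Euler characteristics and quadratic forms}

The Hirzebruch-Riemann-Roch formula expresses the Euler characteristic of a vector bundle as the degree of a characteristic class. When the bundle is self-dual and the canonical bundle is trivial, Serre duality refines the Euler characteristic to a quadratic form. D\'eglise and Fasel found the matching refinement of the formula, the result in which their paper \cite{DF24} culminates. It uses Chow-Witt groups in place of Chow groups, and the Borel character $\bo_t$ of \cite{DF23} in place of the Chern character.

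Let $k$ be a field of characteristic not $2$, and let $X$ be a smooth proper $k$-scheme of dimension $d=2n$. Suppose given an isomorphism $f:\omega_X\simeq\OO_X$ and a class $\tilde\tau\in\KSp_0(X)$ which lifts $[T_X]\in\mathrm K_0(X)$. A stable symplectic orientation in the sense of \cite{DF24} provides both. If $(V,\varphi)$ is a $(-1)^n$-symmetric bundle, then $\rH^n(X,V)$ carries a symmetric form $\varphi_n$, and one puts
\[
\tilde\chi(X,f;V,\varphi)=[\rH^n(X,V),\varphi_n]+(-1)^n\sum_{i=0}^{n-1}(-1)^i\dim_k\rH^i(X,V)\cdot h\ \in\GW(k),
\]
where $h=\langle1,-1\rangle$. Write $\ttd$ for the Todd class of the Borel character and $\tdeg$ for the quadratic degree attached to $f$.

\begin{thmi}[quadratic HRR formula, see Theorem \ref{thm:HRR}]\label{thmi:HRR}
In $\GW(k)\otimes\QQ$, one has
\[
\tilde\chi(X,f;V,\varphi)=\tdeg\big(\ttd(\tilde\tau)\cdot\bo_t(V,\varphi)\big).
\]
\end{thmi}

This is \cite[Th.~6 and Th.~4.3.5]{DF24}.\footnote{The equality is written there in $\GW(k)$. The Borel character and the Todd class have rational coefficients, so the right-hand side is by definition an element of $\GW(k)\otimes\QQ$. The sign conventions implicit in the statement are spelled out in \ref{num:signs}.} We give a short proof of it. The scheme $X$ need not be projective.

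\subsubsection*{A proof by the diagonal}

In \cite{DF24}, the formula is a special case of a Riemann-Roch theorem for motivic ring spectra. That route uses the six functors, the fundamental classes of \cite{DJK}, and an extension of Thom classes to a Picard groupoid built from the hermitian $Q$-construction. It yields a formula for the motivic Gysin map of hermitian K-theory, which must then be identified with $\tilde\chi$. This identification is stated without proof in \cite[Prop.~4.3.2]{DF24}. For projective morphisms, the comparison of the motivic and coherent pushforwards is a theorem of Levine and Raksit \cite{LR}.

None of these steps is needed here. An element of $\GW(k)\otimes\QQ$ is determined by its rank and its signatures. The rank of the formula is the classical Riemann-Roch theorem, so the quadratic content is a statement about real varieties. Over $\RR$, the Borel character identifies the rational Witt groups of $X$ with the cohomology of the manifold $X(\RR)$. By Poincar\'e duality, the signature of $\varphi_n$ is therefore given by \emph{some} formula of Riemann-Roch type, and it remains to identify the correction factor. Now these Witt groups, unlike $\mathrm K_0$, satisfy the K\"unneth formula. We may thus apply the unknown formula to the class of the diagonal in $X\times X$, whose direct image on $X$ is $1$. This determines the factor in one line, equation \eqref{eq:key}.

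\subsubsection*{Earlier work}

Reading the Todd class off the diagonal is an old idea for the classical formula: see Toledo and Tong \cite{TT}, Nori \cite{Nori} and Markarian \cite{Mar}. The local computation in Section \ref{sec:local} uses deformation to the normal cone in the manner of Baum, Fulton and MacPherson \cite{BFM}, and cancels a universal Borel class as in \cite[\S4]{DF24}. The comparison of Witt groups with the topology of real points is due to Brumfiel \cite{Bru}, Karoubi, Schlichting and Weibel \cite{KSW}, and, in the form we use, Jacobson \cite{Jac}. Like \cite{DF24}, we take the Borel character from \cite{DF23}; its Witt part goes back to Ananyevskiy \cite{An17}. Our contribution is to combine these ideas so that the coherent pushforward is computed directly. From \cite{DF24} we take only definitions.

\subsubsection*{Plan of the article}

Section 1 states the results we quote on Witt groups and the Borel character, and fixes the signs. Section 2 contains the proof: a local computation in 2.1, the diagonal argument in 2.2, and the passage to an arbitrary field in 2.3.

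\section*{Notations}

Schemes are smooth, separated and of finite type over $k$. Forms are non-degenerate. We write $\HH$ for the standard symplectic plane and $A_\QQ$ for $A\otimes\QQ$. The data $X$, $d=2n$, $f$, $\tilde\tau$ are those of the introduction. We denote by $p:X\to\Spec k$ the structural map, by $\Delta:X\to X\times X$ the diagonal, and by $q:X\times X\to X$ the second projection.

\section{Witt groups and the Borel character}

\subsection{Recollections on Witt groups}

\begin{num}
For $Z$ closed in $Y$, let $\W^i_Z(Y)$, $i\in\ZZ/4$, be Balmer's Witt groups with support \cite{Bal}. They have pullbacks, and products induced by the tensor product \cite{GN}. The group $\W^{2m}_Z(Y)$ is the Witt group of perfect complexes $P$ supported on $Z$ with a $(-1)^m$-symmetric form $P\otimes P\to\OO_Y$. One has $\W^i(k)=0$ for $i\neq0$.
\end{num}

\begin{num}\label{num:push}\textit{Coherent pushforwards}.
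Let $g:Y\to Y'$ be proper of relative dimension $e$, with a trivialization of its relative canonical bundle. Grothendieck duality turns a form on $P$ into a form on $\mathrm Rg_*P$. By Calm\`es and Hornbostel \cite[\S\S4--6]{CH}, this defines maps $g_*:\W^{i+e}(Y)\to\W^i(Y')$ which are compatible with composition and satisfy flat base change and the projection formula.

The isomorphism $f$ provides compatible trivializations for $p$, $q$ and $\Delta$. Put $\delta=\Delta_*(1)\in\W^d(X\times X)$. For homogeneous $a,b\in\W^*(X)$, the three properties give
\begin{equation}\label{eq:push}
q_*(\delta)=\pm1,\qquad q_*(a\times b)=\pm\,p_*(a)\cdot b.
\end{equation}
The signs depend only on the degrees and on conventions, and they will not matter.

For a $(-1)^n$-symmetric complex $(P,\varphi)$ on $X$, let $\varphi_n$ be the pairing
\[
\rH^n(X,P)\otimes\rH^n(X,P)\xrightarrow{\ \varphi\ }\rH^d(X,\OO_X)\xrightarrow{f^{-1}}\rH^d(X,\omega_X)\xrightarrow{\mathrm{Tr}}k.
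\]
Over a field, a complex with a form is Witt equivalent to its middle cohomology. So the map $p_*$ is, up to sign,
\[
\chi:\W^d(X)\to\W(k),\qquad[P,\varphi]\mapsto[\rH^n(X,P),\varphi_n].
\]
We extend $\chi$ by zero to the other groups $\W^i(X)$, on which $p_*$ vanishes.
\end{num}

\begin{df}
Let $Z\subset Y$ be a smooth closed subscheme of codimension $2m$. A \emph{Koszul form} along $Z$ is a form on the perfect complex $\OO_Z[-m]$ of $Y$.
\end{df}

\begin{num}\label{num:koszul}
Let $N$ be the normal bundle of $Z$. The dual of $\OO_Z[-m]$ is $\det N[-m]$ \cite[III, \S7]{Har}. Hence Koszul forms correspond to trivializations of $\det N$, and any two of them differ by a unit of $Z$. The pullback of a Koszul form by a map transverse to $Z$ is a Koszul form. So is the tensor product of Koszul forms along two transverse subschemes.

Let $(U,\psi)$ be a symplectic bundle of rank $2$ on $Z$, and $s$ the tautological section on its total space. The complex
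\[
K(U)=\big[\OO\xrightarrow{\ s\ }U\xrightarrow{\psi(s,-)}\OO\big],
\]
placed in degrees $-1,0,1$, resolves $\OO_Z[-1]$. The form $\psi$ and the product of the outer terms make it a skew-symmetric Koszul form along the zero section. Its restriction to the zero section is the sum of $U$ and a hyperbolic complex, so it has Witt class $[U]$.

If $Z\subset Y$ is cut out by equations $u=(u_1,\dots,u_{2m})$, let $K(u)$ be the tensor product of the pullbacks of $K(\HH)$ by the maps $(u_{2i-1},u_{2i}):Y\to\AA^2$. Every Koszul form is locally a unit multiple of some $K(u)$. It is therefore $(-1)^m$-symmetric, and has a class in $\W^{2m}_Z(Y)$. By construction, $\delta$ is represented by a Koszul form along the diagonal.
\end{num}

\subsection{Recollections on the Borel character}

\begin{num}\label{num:borel}\textit{Borel classes}.
Let $\bW$ be the Witt sheaf. The rational Chow-Witt ring is the product of a \emph{plus part} and a \emph{minus part},
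\[
\CHt^*(Y)_\QQ=\CH^*(Y)_\QQ\times\rH^*(Y,\bW_\QQ).
\]
For a point, this is the decomposition $\GW(k)_\QQ=\QQ\times\W(k)_\QQ$ by rank and Witt class.

A symplectic bundle $U$ of rank $2$ on $Z$ has a natural Thom class $\thom(U)\in\CHt^2_Z(U)$. Its minus part is a basis of $\rH^*_Z(U,\bW_\QQ)$ over $\rH^*(Z,\bW_\QQ)$. With the signs of \cite[\S4.2]{DF24}, it restricts on the zero section to the Borel class $b_1(U)$, whose plus part is $-c_2(U)$. We need two consequences of the work of Panin and Walter \cite[Th.~8.2, Th.~10.2]{PW}, combined with Jouanolou's trick.
\begin{enumerate}
\item \emph{Splitting}. Given finitely many symplectic bundles on $Z$, there is a map $Z'\to Z$ with $Z'$ affine, injective on $\CHt^*_\QQ$, over which they become orthogonal sums of bundles of rank $2$.
\item \emph{Cancellation}. Let $\alpha(U)\in\CHt^*(Z)_\QQ$ be a natural class of symplectic bundles of rank $2$. If $\alpha(U)\,b_1(U)=0$ for all $U$, then $\alpha=0$.
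\end{enumerate}
For (2), one has $\CHt^*(\HP^r)_\QQ=\GW(k)_\QQ[b_1]/(b_1^{r+1})$. So $\alpha$ is a multiple of $b_1^{r+1}$ on $\HP^{r+1}$ and vanishes on $\HP^r$. Over an affine scheme, every $U$ is pulled back from some $\HP^r$.
\end{num}

\begin{num}\label{num:bo}\textit{The Borel character}.
The Borel character is an isomorphism of rational ring spectra, defined over $\ZZ[1/2]$, whose plus part is the Chern character \cite[\S5]{DF23}. The minus part of its source represents the rational Witt ring \cite[Th.~6.5]{An16}. Its minus part is thus a natural multiplicative isomorphism
\begin{equation}\label{eq:bo}
\bo_-:\W^*_Z(Y)_\QQ\xrightarrow{\ \sim\ }\rH^*_Z(Y,\bW_\QQ),
\end{equation}
which preserves degrees modulo $4$. For a symplectic bundle $V$, the character $\bo_t(V)$ is the sum of $\rk V$ (in the plus part), of $b_1(V)$, and of terms of higher degree.

The \emph{Todd class} $\ttd=(\td_+,\td_-)$ is the natural homomorphism $\KSp_0(Y)\to\CHt^{2*}(Y)_\QQ^\times$ such that
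\begin{equation}\label{eq:todd}
\ttd(U)\cdot\bo_t([U]-[\HH])=b_1(U)\qquad\text{for $U$ of rank $2$.}
\end{equation}
This is the defining relation of \cite{DF24} restricted to the zero section, and it characterizes $\ttd$ by \ref{num:borel}. The constant term of $\ttd$ is $1$; in particular $\ttd(\HH)=1$. We will not need its other coefficients.
\end{num}

\begin{num}\label{num:real}\textit{Real points}.
For $k=\RR$, the signature induces an isomorphism
\begin{equation}\label{eq:real}
\rH^*_Z(Y,\bW_\QQ)\xrightarrow{\ \sim\ }\rH^*_{Z(\RR)}(Y(\RR),\QQ),
\end{equation}
compatible with pullbacks and products. Jacobson \cite[\S8]{Jac} proves the integral statement for the power $\mathbf I^j$ of the fundamental ideal, $j>\dim Y$, and $\bW/\mathbf I^j$ is killed by $2^j$. See \cite{HWXZ} for supports, pullbacks and products.
\end{num}

\subsection{The quadratic degree and the trace}

\begin{num}\label{num:signs}
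The quadratic degree $\tdeg$ is the composite $\CHt^d(X)\simeq\CHt^d(X,\omega_X)\to\GW(k)$, where the first map is given by $f$. We extend it by zero to the other degrees. This identification involves a convention, namely a factor $\pm1$ or $\pm\langle-1\rangle$ depending only on $d$. Likewise, the trace $\mathrm{Tr}$ is defined up to a sign depending only on $d$. In \cite{DF24} these choices are implicit in viewing $\tilde\chi$ and $\tdeg$ as Gysin maps. This forces the composite Gysin map of $x\to X\to\Spec k$ to be the identity for a rational point $x$, a condition which we now make explicit.

Let $u=(u_1,\dots,u_d)$ be local parameters at $x$, and put $\lambda=f(du_1\wedge\dots\wedge du_d)(x)$. We have the Koszul form $K(u)$ along $x$. Similarly, let $\thom(u)\in\CHt^d_x(X)$ be the product of the pullbacks of $\thom(\HH)$ by the maps $(u_{2i-1},u_{2i})$. Both come from the origin of $\AA^d$ by the \'etale map $u$, and the trace is computed at $x$ by the residue. So $\chi(K(u))$ and $\tdeg(\thom(u))$ are equal to $\langle\lambda\rangle$ up to factors of the above kind. The conventions are those for which
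\begin{equation}\label{eq:point}
\chi(K(u))=\langle\lambda\rangle,\qquad\tdeg(\thom(u))=\langle\lambda\rangle.
\end{equation}
Since $b_1$ lifts $-c_2$, the class $\thom(u)$ lifts the cycle $(-1)^n[x]$. The plus part of $\tdeg$ is therefore $(-1)^n\deg$. We write $\tdeg_-$ for its minus part.
\end{num}

\section{The quadratic Hirzebruch-Riemann-Roch theorem}

In 2.1 and 2.2 the base field is $\RR$. We identify the two sides of \eqref{eq:real} and denote them by $\rH^*_Z(Y)$. Thom and Borel classes stand there for their minus parts.

\subsection{The Borel character of a Koszul form}\label{sec:local}

\begin{lm}\label{lm:rank2}
For a symplectic bundle $U$ of rank $2$, one has $\td_-(U)\cdot\bo_-(K(U))=\thom(U)$.
\end{lm}

\begin{proof}
The left-hand side is $\alpha(U)\,\thom(U)$ for a unique class $\alpha(U)$, which is natural in $U$. Restricting to the zero section gives $\td_-(U)\bo_-([U])=\alpha(U)\,b_1(U)$. As $\HH$ has Witt class zero, \eqref{eq:todd} turns this into $(\alpha(U)-1)\,b_1(U)=0$. Hence $\alpha=1$ by cancellation.
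\end{proof}

\begin{num}\label{num:thom}
Let $Z\subset Y$ have codimension $2m$ and normal bundle $N$, and suppose that it carries a Koszul form. Then $N(\RR)$ is orientable. By the topological Thom isomorphism, $\rH^*_Z(Y)$ is a free $\rH^*(Z)$-module on one generator of degree $2m$, compatibly with transverse pullbacks. In particular, a transverse pullback is injective on $\rH^*_Z(Y)$ as soon as it is injective on $\rH^*(Z)$.
\end{num}

\begin{prop}\label{prop:local}
Let $\theta$ be a Koszul form along $Z\subset Y$, and let $\nu\in\KSp_0(Z)$ lift $[N]\in\mathrm K_0(Z)$. Then the class $\td_-(\nu)\cdot\bo_-(\theta)\in\rH^*_Z(Y)$ is homogeneous of degree $2m$.
\end{prop}

\begin{proof}
The deformation to the normal cone \cite[Ch.~5]{Ful} is a smooth pair $Z\times\AA^1\subset D$ over $\AA^1$, whose normal bundle is the pullback of $N$. Its fibres at $1$ and $0$ are $Z\subset Y$ and the zero section $Z\subset N$. As $\det N$ is trivial, there is a Koszul form along $Z\times\AA^1$. After multiplication by a unit of $Z$, it restricts to $\theta$ at $1$. By \ref{num:thom}, restriction to either fibre is injective on cohomology with support. We may therefore assume that $Y=N$.

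Write $\nu=[E]-[F]$ for symplectic bundles $E$ and $F$. By splitting and \ref{num:thom}, we may assume that $Z$ is affine and that $E$ and $F$ are orthogonal sums of bundles of rank $2$. After adding the same number of copies of $\HH$ to both, there is an isomorphism of vector bundles $N\oplus F\simeq E$. Define $K(E)$, $\thom(E)$, $K(F)$, $\thom(F)$ as products over the summands of rank $2$. Then Lemma \ref{lm:rank2} holds for $E$ and $F$.

On the total space $N\times_ZF\simeq E$, both $\theta\otimes K(F)$ and $K(E)$ are Koszul forms along the zero section. So $\theta\cdot K(F)=\langle\mu\rangle\cdot K(E)$ for a unit $\mu$ of $Z$. Apply $\bo_-$ and multiply by $\td_-(E)=\td_-(\nu)\td_-(F)$:
\[
\td_-(\nu)\bo_-(\theta)\cdot\thom(F)=\bo_-(\langle\mu\rangle)\cdot\thom(E).
\]
The class $\bo_-(\langle\mu\rangle)$ has square $1$ in the commutative graded $\QQ$-algebra $\rH^{4*}(Z)$, so it lies in $\rH^0(Z)$. The right-hand side is thus homogeneous of degree $\rk E$. Multiplication by $\thom(F)$ is an isomorphism $\rH^*_Z(N)\to\rH^{*+\rk F}_Z(E)$, and the result follows.
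\end{proof}

\subsection{The signature formula}

\begin{prop}\label{prop:real}
For every $a\in\W^d(X)_\QQ$, one has in $\W(\RR)_\QQ=\QQ$
\[
\chi(a)=\tdeg_-\big(\td_-(\tilde\tau)\cdot\bo_-(a)\big).
\]
\end{prop}

\begin{proof}
The manifold $M=X(\RR)$ is compact of dimension $d$, and oriented by $f$. We write $\Delta_!$ and $q_!$ for the topological Gysin maps. Put $T=\td_-(\tilde\tau)$. The map $a\mapsto T\bo_-(a)$ is an isomorphism from $\W^*(X)_\QQ$ onto $\rH^*(M,\QQ)$. By Poincar\'e duality, there is a class $w\in\rH^*(M,\QQ)$ such that
\begin{equation}\label{eq:w}
\chi(a)=\int_Mw\,T\bo_-(a)\qquad\text{for all }a\in\W^*(X)_\QQ.
\end{equation}
We claim that $w$ has degree $0$.

The normal bundle of the diagonal is $T_X$. Proposition \ref{prop:local} therefore gives a class $c\in\rH^0(M,\QQ)$ with
\[
(T\times1)\bo_-(\delta)=\Delta_!(c).
\]
By \eqref{eq:bo} and the K\"unneth formula for $M\times M$, we can write $\delta=\sum_ia_i\times b_i$ in $\W^d(X\times X)_\QQ$, where $a_i,b_i\in\W^*(X)_\QQ$ are homogeneous and their degrees add up to $d$. Only the terms with $a_i\in\W^d(X)_\QQ$ contribute to $q_*(\delta)$, so \eqref{eq:push} gives $\sum_i\chi(a_i)\,b_i=\pm1$. Apply $\bo_-$ and use \eqref{eq:w}:
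\begin{equation}\label{eq:key}
\pm1=\sum_i\Big(\int_Mw\,T\bo_-(a_i)\Big)\bo_-(b_i)=q_!\big((wT\times1)\bo_-(\delta)\big)=q_!\Delta_!(wc)=wc.
\end{equation}
So $c$ is invertible and $w=\pm c^{-1}$ has degree $0$, as claimed.

Both sides of the proposition are now linear functions of the component of $T\bo_-(a)$ in $\rH^d(M,\QQ)$. Take $a=K(u)$, for local parameters $u$ at a point $x\in M$. By Lemma \ref{lm:rank2}, this component is $\thom(u)$, a generator of the cohomology with support in $x$. As $x$ varies, these classes span $\rH^d(M,\QQ)$. For each of them the two sides agree, by \eqref{eq:point}.
\end{proof}

\subsection{Arbitrary base fields}

\begin{thm}\label{thm:HRR}
Let $k$ be a field of characteristic not $2$ and $X$ a smooth proper $k$-scheme of dimension $2n$. Let $f$ be a trivialization of $\omega_X$, and let $\tilde\tau\in\KSp_0(X)$ lift $[T_X]$. For every $(-1)^n$-symmetric bundle $(V,\varphi)$ on $X$, one has in $\GW(k)_\QQ$
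\[
\tilde\chi(X,f;V,\varphi)=\tdeg\big(\ttd(\tilde\tau)\cdot\bo_t(V,\varphi)\big).
\]
\end{thm}

\begin{proof}
\emph{Ranks}. Let $\Td$ be the classical Todd class. A symplectic bundle $U$ of rank $2$ has Chern roots $\pm y$, so
\[
\Td(U)\,(\ch(U)-2)=\frac{-y^2}{(1-e^{-y})(1-e^{y})}\,(e^y+e^{-y}-2)=y^2=-c_2(U).
\]
This is the plus part of \eqref{eq:todd}. By cancellation and splitting, $\td_+(\tilde\tau)=\Td(T_X)$. The rank of the right-hand side is thus $(-1)^n\deg(\Td(T_X)\ch(V))$. By Serre duality, the rank of the left-hand side is $(-1)^n\sum_i(-1)^i\dim_k\rH^i(X,V)$. These numbers agree by the classical Riemann-Roch theorem for smooth proper schemes \cite[Cor.~15.2.1, Cor.~18.3.1]{Ful}.

\emph{Witt classes}. Let $\xi\in\W(k)_\QQ$ be the difference of the minus parts. All the data descend to a finitely generated subfield, and both sides commute with field extensions. We may therefore assume that $k$ is finitely generated. By Proposition \ref{prop:real}, every embedding $k\to\RR$ sends $\xi$ to $0$.

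Suppose that $\xi\neq0$, and write a non-zero multiple of $\xi$ as $\langle g_1,\dots,g_r\rangle$. By Pfister's local-global principle \cite[VIII.3.2]{Lam}, this form has non-zero signature at some ordering of $k$. Then $k$ is the function field of a smooth affine $\QQ$-variety $S$ on which the $g_i$ are units. Consider the open subset of $S(\RR)$ where the $g_i$ have the signs given by the ordering. It is non-empty by the Artin-Lang theorem \cite[Th.~4.1.2]{BCR}. The proper closed subsets of $S$ are countable in number and have nowhere dense real loci, so this open set contains a point lying over the generic point of $S$. Such a point is an embedding $k\to\RR$ which does not kill $\xi$, a contradiction.
\end{proof}

\begin{ex}
Let $X$ be a K3 surface and $V$ a symplectic bundle of rank $2r$. Then $\td_-(\tilde\tau)=1$ and $\td_+(\tilde\tau)=1+c_2(T_X)/12$, with $\deg c_2(T_X)=24$. In $\GW(k)_\QQ$, the theorem reads
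\[
\tilde\chi(X,f;V,\varphi)=\tdeg\big(b_1(V)\big)-2r\cdot h.
\]
The last term is printed with the opposite sign in \cite[Ex.~4.3.6]{DF24}. The case $V=\HH$, where the definition gives $\tilde\chi=-2h$, confirms the sign above.
\end{ex}

We end with two remarks on the general results of \cite{DF24} which the proof bypasses.

\begin{rem}
The abstract formula \cite[Th.~3]{DF24} is formal once its terms are defined, and we have nothing to add to its proof, which runs as follows. Let $\psi:\E\to\F$ be a morphism of ring spectra, both having natural multiplicative Thom classes for a given kind of virtual bundles $\tilde v$. These classes are invertible, so
\[
\td_\psi(\tilde v)=\thom(\tilde v,\F)\cdot\psi_*\big(\thom(\tilde v,\E)\big)^{-1}
\]
is the unique class relating them, and it is natural and multiplicative. The oriented fundamental class of a morphism $g$ is $\tilde\eta_g^\E=\thom(\tilde\tau_g,\E)^{-1}\cdot\eta_g$, where $\eta_g$ comes from the sphere spectrum \cite{DJK} and is therefore preserved by $\psi$. Hence $\psi_*(\tilde\eta_g^\E)=\td_\psi(\tilde\tau_g)\cdot\tilde\eta_g^\F$. Coherent cohomology does not appear in this identity, which is why a comparison theorem is needed to deduce Theorem \ref{thm:HRR} from it.
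\end{rem}

\begin{rem}
The rule $b_1(U,\lambda\psi)=\langle\lambda\rangle\,b_1(U,\psi)$ is asserted in \cite[Th.~4]{DF24} for every symplectic orientation. It cannot hold in this generality. Over $\RR$, adjoin a polynomial variable $\beta$ of cohomological bidegree $(-4,-2)$ to the spectrum representing $\rH^*(-,\bW_\QQ)$, in which $\langle-1\rangle=-1$. If $b$ is a symplectic orientation, then so is $b+\beta b^2$ \cite[Th.~1.1]{PWcob}. The rule for both, with $\lambda=-1$, would give $2\beta b^2=0$ on $\HP^2$, which is false. The involution that arises here is studied by Huang \cite{Hua}.
\end{rem}

\end{document}
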